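\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Long relators via convexity]{Long relators in two-parabolic groups via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yaari's theorem that, near two particular free groups generated by a pair of parabolic matrices, every relator contains a long subword of a prescribed form. The proof rests on one elementary inequality: the squared norm of a vector is almost convex along a reduced word. It treats both groups at once and yields an explicit bound, of optimal order, for complex parameters. Yaari's bound for real parameters is a special case.
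\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main results}
For $\lambda,\mu\in\C$ let
\[
A_\lambda=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
B_\mu=\begin{pmatrix}1&0\\\mu&1\end{pmatrix},\qquad
G_{\lambda,\mu}=\langle A_\lambda,B_\mu\rangle .
\]
The question of when these two matrices satisfy a relation goes back to Sanov \cite{sanov}, who showed that $G_{2,2}$ is free. Brenner \cite{brenner}, Chang, Jennings and Ree \cite{cjr}, and Lyndon and Ullman \cite{lu} found large regions of parameters giving free groups, and $G_{2,i}$ is one of these groups. On the other hand, both $G_{2,2}$ and $G_{2,i}$ are limits of groups in which relations do hold, and one may ask what those relations look like.

For real $\lambda\to2$, the relators of $G_{\lambda,\lambda}$ need more and more syllables \cite{gutan,choi}. Yaari \cite{yaari} extended this to complex parameters and to groups near $G_{2,i}$, and showed that every relator contains a long subword of a special form. Our purpose is to give a simpler proof of that result.

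\begin{definition}
A \emph{relator} of $G_{\lambda,\mu}$ is a nonempty reduced word in the letters $A_\lambda^{\pm1},B_\mu^{\pm1}$ whose value is the identity matrix. The \emph{syllables} of a reduced word are its maximal subwords of the form $A_\lambda^n$ or $B_\mu^n$ with $n\neq0$, and $n$ is the \emph{exponent} of the syllable. We write $\sigma(G_{\lambda,\mu})$ for the least number of syllables of a relator, or $\infty$ if there is no relator.
\end{definition}

\begin{theorem}[{Yaari \cite[Theorem 1.2]{yaari}}]\label{thm:main}
Fix $\mu\in\{2,i\}$ and an integer $N\ge1$. For all $\lambda$ in some neighborhood $U\subseteq\C$ of $2$, each relator of $G_{\lambda,\mu}$ contains, for some $k\ge N$, a subword
\begin{enumerate}
\item $(A_\lambda B_2^{-1})^k$ or $(A_\lambda^{-1}B_2)^k$, if $\mu=2$;
\item $A_\lambda^{n_1}B_i^{n_2}\cdots A_\lambda^{n_{k-1}}B_i^{n_k}$ with all $n_j\in\{\pm1\}$, if $\mu=i$.
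\end{enumerate}
Hence $\sigma(G_{\lambda,\mu})\to\infty$ as $\lambda\to2$. Moreover, given $\lambda_n\to2$, one can effectively compute integers $k_n\to\infty$ such that each relator of $G_{\lambda_n,\mu}$ contains a subword of this form with at least $k_n$ syllables.
\end{theorem}

What we actually prove is the following explicit version. It shows that one may take $U=\{\lambda:|\lambda-2|<1/(8(N+1)^2)\}$.

\begin{theorem}\label{thm:explicit}
Let $\mu\in\{2,i\}$, $\lambda\in\C$ and $\delta=|\lambda-2|$. Assume that $\delta\le 1/5$ if $\mu=2$, and that $\delta\le1/14$ if $\mu=i$. Then each relator of $G_{\lambda,\mu}$ contains $K$ consecutive syllables with exponents $\pm1$, where
\[
2\delta K^2>1 .
\]
If $\mu=2$, these exponents alternate in sign.
\end{theorem}

For $\delta=0$ this says that there are no relators. The order $\delta^{-1/2}$ of the lower bound on $K$ is optimal for both values of $\mu$ (Remark \ref{rem:sharp}). In \cite{yaari} a closed-form bound is obtained only for $\mu=2$ and real $\lambda$, by a separate argument in the hyperbolic plane. Here it is an immediate consequence.

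\begin{corollary}[{Yaari \cite[Theorem 1.4]{yaari}}]\label{cor:real}
Let $1.8\le\lambda<2$ and $\theta=\arccos\sqrt{\lambda/2}$. Then each relator of $G_{\lambda,2}$ contains $(A_\lambda B_2^{-1})^k$ or $(A_\lambda^{-1}B_2)^k$ for some $k>\frac1{4\theta}-1$.
\end{corollary}

The proof in \cite{yaari} develops two variants of the ping-pong lemma, using a decomposition theory for words and a continuity argument, and applies them with different sets for the two values of $\mu$. We instead apply the syllables of a relator to a vector, one at a time, and record the squared norm. This sequence rises at the start and must eventually stop rising. Its slope gains a definite amount between two syllables, except when their exponents are as in Theorem \ref{thm:explicit}, and even then it can lose only a little. So many such syllables must occur in a row.

The distinction between these two kinds of syllable patterns is due to Yaari. Ruling out relations by watching matrix entries grow is a classical idea; see for instance \cite{sanov,gn}. No result from these papers is used below. Section \ref{sec:convexity} proves the inequality, Section \ref{sec:proofs} deduces the results above, and Section \ref{sec:discussion} contains two questions.

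\section{The convexity inequality}\label{sec:convexity}
Let $\lambda,\mu,\delta$ be as in Theorem \ref{thm:explicit}. We first put the generators in symmetric form. Set $t_0=2$ if $\mu=2$ and $t_0=1+i$ if $\mu=i$, so that $t_0^2=2\mu$ and $|t_0|\ge|\mu|$. Choose a square root $t$ of $\lambda\mu$ with $|t+t_0|\ge|t_0|$, which is possible because $|t_0+t|+|t_0-t|\ge2|t_0|$. Then
\begin{equation}\label{eq:t}
|t-t_0|=\frac{|\mu|\,\delta}{|t+t_0|}\le\delta
\qquad\text{and}\qquad
\frac{|t|^2}{3}-2\delta\ge\frac{|\mu|(2-\delta)}{3}-2\delta\ge\frac12,
\end{equation}
where the last step uses the assumed bounds on $\delta$. Conjugation by $\operatorname{diag}(t/\lambda,1)$ takes $A_\lambda$ to $a=A_t$ and $B_\mu$ to $b=B_t$, so we may study relators in $a$ and $b$.

For a column vector $v=(x,y)\in\C^2$ put $\|v\|^2=|x|^2+|y|^2$. For nonzero integers $p,q$ define
\[
Q_{p,q}(v)=\frac{\|a^pv\|^2-\|v\|^2}{|p|}+\frac{\|b^qv\|^2-\|v\|^2}{|q|}.
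\]
This is the change in slope of the squared norm along the path $a^pv,\ v,\ b^qv$.

\begin{definition}
The pair $(p,q)$ is \emph{critical} if $|p|=|q|=1$ and, in the case $\mu=2$, also $p=q$.
\end{definition}

\begin{lemma}\label{lem:convex}
For every $v\in\C^2$,
\[
Q_{p,q}(v)\ge
\begin{cases}
-2\delta\,\|v\|^2&\text{if $(p,q)$ is critical},\\[2pt]
\frac12\|v\|^2&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\tau=\sgn(p)\,t+\sgn(q)\,\bar t$. Since $a^pv=(x+pty,\,y)$ and $b^qv=(x,\,y+qtx)$, expanding the squares gives
\begin{equation}\label{eq:identity}
Q_{p,q}(v)=|t|^2\bigl(|q||x|^2+|p||y|^2\bigr)+2\re(\tau\bar xy).
\end{equation}
The number $|\tau|$ is $2|\re t|$ if $pq>0$ and $2|\im t|$ if $pq<0$. In either case $|\tau|=2\re(t\bar c)$ for some $c\in\{\pm1,\pm i\}$. As $|t_0-c|\ge1$, \eqref{eq:t} gives $|t-c|\ge1-\delta$, and so
\[
|\tau|=|t|^2+1-|t-c|^2\le|t|^2+2\delta .
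\]
Inserting this in \eqref{eq:identity} and using $2|x||y|\le\|v\|^2$, we get
\[
Q_{p,q}(v)\ge|t|^2\bigl(|q||x|^2+|p||y|^2-2|x||y|\bigr)-2\delta\|v\|^2 .
\]
The expression in parentheses is nonnegative, which settles the critical case. If $|p|\ge2$, it is at least $\frac13\|v\|^2$, because $2|x||y|\le\frac23|x|^2+\frac32|y|^2$. By symmetry the same holds if $|q|\ge2$. In both cases \eqref{eq:t} gives $Q_{p,q}(v)\ge\frac12\|v\|^2$.

It remains to treat $\mu=2$ and $p=-q=\pm1$. Here $|\tau|=2|\im t|\le2\delta$, so \eqref{eq:identity} and \eqref{eq:t} give $Q_{p,q}(v)\ge(|t|^2-2\delta)\|v\|^2\ge\frac12\|v\|^2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Write a relator in $a,b$ as a product of syllables $g_L\cdots g_1$, with exponents $n_L,\dots,n_1$. Let $v_0=(0,1)$ if $g_1$ is a power of $a$, and $v_0=(1,0)$ otherwise. Put
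\[
v_j=g_j\cdots g_1v_0,\qquad h_j=\|v_j\|^2>0,\qquad d_j=h_j-h_{j-1}.
\]
Then $h_0=1$ and $d_1=n_1^2|t|^2\ge\frac12h_0$. Since $h_L=h_0$, there is an index $1\le m<L$ with
\[
d_1,\dots,d_m>0\qquad\text{and}\qquad d_{m+1}\le0 .
\]

For $1\le j\le m$, one of $g_j^{-1},g_{j+1}$ is a power $a^p$ and the other is a power $b^q$, and
\[
\frac{d_{j+1}}{|n_{j+1}|}-\frac{d_j}{|n_j|}=Q_{p,q}(v_j).
\]
Call $j$ critical if $(p,q)$ is critical. This means that $|n_j|=|n_{j+1}|=1$ and, in the case $\mu=2$, that $n_{j+1}=-n_j$. We regard $j=0$ as non-critical. For $0\le j\le m$ we then have
\begin{align}
d_j&\le d_{j+1}+2\delta h_m&&\text{if $j$ is critical},\label{eq:critical}\\
h_j&\le2d_{j+1}&&\text{if $j$ is not critical}.\label{eq:noncritical}
\end{align}
Indeed, for $j\ge1$ these follow from Lemma \ref{lem:convex}, since $h_j\le h_m$ and $d_j>0$, and the case $j=0$ was noted above.

By \eqref{eq:noncritical}, the index $m$ is critical. Let $r<m$ be the last non-critical index before it, and let $\ell=m-r$. Applying \eqref{eq:critical} for $j=m,m-1,\dots,r+1$ in turn, starting from $d_{m+1}\le0$, shows that each of $d_{r+1},\dots,d_m$ is at most $2\delta\ell h_m$. Also $h_r\le2d_{r+1}$ by \eqref{eq:noncritical}. Therefore
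\[
h_m=h_r+d_{r+1}+\dots+d_m\le(\ell+2)\cdot2\delta\ell h_m ,
\]
that is, $1\le2\delta\,\ell(\ell+2)$. It follows that $K=\ell+1$ satisfies $2\delta K^2>1$. Since $r+1,\dots,m$ are all critical, the $K$ syllables $g_{m+1},\dots,g_{r+1}$ have the required exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the $K$ syllables given by Theorem \ref{thm:explicit}, and delete at most one from each end so that the remaining word runs from a letter $A_\lambda^{\pm1}$ to a letter $B_\mu^{\pm1}$ (or is empty). This leaves a subword of the form (1) or (2) with at least $K-2$ syllables. If $|\lambda-2|<1/(8(N+1)^2)$, then Theorem \ref{thm:explicit} applies and gives $K>2N+2$. The subword thus has at least $2N$ syllables, so $k\ge N$ in both cases.

For the effective statement, compute a rational $\delta_n$ with $|\lambda_n-2|<\delta_n<|\lambda_n-2|+1/n$. Let $k_n=2N$, where $N$ is the largest positive integer with $8(N+1)^2\delta_n\le1$. For the finitely many $n$ for which there is no such $N$, let $k_n=0$. Then $k_n\to\infty$, and the first paragraph supplies the subwords.
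\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
Here $\delta=2\sin^2\theta\le1/5$, so Theorem \ref{thm:explicit} gives $K>\frac1{2\sin\theta}>\frac1{2\theta}$. Deleting end syllables as above leaves the required subword, with $2k\ge K-2$.
\end{proof}

\begin{remark}\label{rem:sharp}
The order $\delta^{-1/2}$ cannot be improved. The matrices $A_\lambda B_2^{-1}$ and $A_\lambda B_iA_\lambda^{-1}B_i^{-1}$ have traces $2-2\lambda$ and $2-\lambda^2$. For $n\ge2$ take $\lambda=2\cos^2(\pi/2n)$ in the first case, as in \cite[Remark 3.3]{yaari}, and $\lambda=2\cos(\pi/2n)$ in the second. The trace is then $-2\cos(\pi/n)$, so the $2n$-th power of the matrix is the identity. This gives relators with $4n$ and $8n$ syllables respectively, while $\delta$ has order $n^{-2}$.
\end{remark}

\section{Discussion and questions}\label{sec:discussion}
\begin{enumerate}
\item Theorem \ref{thm:explicit} and Remark \ref{rem:sharp} show that $\liminf_{\lambda\to2}|\lambda-2|^{1/2}\sigma(G_{\lambda,\mu})$ is positive and finite for $\mu\in\{2,i\}$. What is its value?
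\item The proof of Lemma \ref{lem:convex} depends on $t_0$ lying outside the four open unit discs centered at $\pm1,\pm i$. Yaari \cite[Section 4]{yaari} asks whether Theorem \ref{thm:main} extends to other boundary points of the Riley slice. Is there, at such points, a function that can take the place of $\|v\|^2$?
\end{enumerate}

\end{document}
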